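\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Learning Dynamic Graphs, on Repeat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reader of a textbook can be modeled as a random walker on a growing network of concepts, whose memories are forgotten, shuffled, and reinforced. Exposure theory approximates the memory counts of such a walker by independent Poisson variables, but it does not apply once the memories steer the walk. Here we solve the model with all three effects acting together, and prove that the solution is asymptotically exact on large, dense, growing networks. Memory counts remain independent but follow a compound Poisson law, in which reinforcement $\gamma$ and shuffling $\beta$ combine into a copying probability $g=\gamma(1-e^{-\beta})$. On static networks we find the effective study time in closed form, along with two thresholds. For $g\geq1/2$ the asymmetry between reciprocal edges has infinite variance, and for $\gamma>1-e^{-\beta}$ even arbitrarily well separated communities are blurred together. On growing networks no rescaling of study time accounts for reinforcement: edges into a new concept are discovered more slowly by a factor $1-\gamma$, and edges out of it by $(1-\gamma)^2$.
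\end{abstract}

\maketitle

\section{Introduction}

People acquire the structure of a domain from a sequence of examples, and the outcome is naturally recorded as a network of concepts \cite{lynnreview}. Instructional texts define networks of their own, which grow as the exposition advances \cite{christianson}. The passage from one network to the other is imperfect. Learners stop after a finite time, lose memories, misplace events in time \cite{lynnerrors}, and return to what they already know \cite{iacopini,lydon}.

Klishin, Christianson, Siew, and Bassett combined these limitations in a random walk model with forgetting $\alpha$, shuffling $\beta$, reinforcement $\gamma$, and study effort, or dilation, $D$ \cite{tooslow}. They analyzed it with exposure theory, which assigns an independent Poisson count to each edge \cite{exposure}. The Poisson law is an approximation supported by simulations, and Ref.~\cite{tooslow} extends it to forgetting and to shuffling one at a time. Reinforcement falls outside of that theory, since it makes the walk depend on its own history. For this case Ref.~\cite{tooslow} reports three numerical findings: exploration follows an effective dilation $D(1-\gamma)$, reciprocal edges acquire unequal counts, and shuffling weakens both effects. The first finding was given a heuristic explanation, while the other two were left without a quantitative theory.

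Reinforced processes have a long history \cite{pemantle}. Repeating a uniformly chosen past event is Simon's mechanism for heavy-tailed frequencies \cite{simon}. Applied to the increments of a walk, it gives the elephant random walk and its transition at copying probability $1/2$ \cite{elephant,kursten}. Peres and Qin recently determined mixing times of such walks on finite groups \cite{peresqin}, and walks that relocate to previously visited nodes have been solved on static networks \cite{boyer}. In these models all locations share one record of the past. A learner instead keeps a separate record at each node, the records exchange content through shuffling, and the rate at which each is consulted depends on all the others. To our knowledge this coupled problem has not been solved.

In this paper we derive the joint distribution of memory counts under all three effects, and prove that it is exact in the limit of large, dense, growing networks. At $\gamma=0$ the result proves the Poisson approximation in that limit. At $\gamma>0$ it gives formulas for all three numerical findings and shows that the rule $D(1-\gamma)$ needs correction under each of forgetting, shuffling, and growth. The main text presents the results and their meaning, and the Appendices contain the proofs.

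\section{Learning model}

\subsection{What is taught}

We use the model of Ref.~\cite{tooslow}. A text of $\tau_{max}$ sentences has $n$ concepts and $m$ directed edges, with symmetric weights $A_{ij}$ and symmetric times of first mention $F_{ij}$. The learner takes $N=D\tau_{max}$ steps. At step $t$ the available weights are $A_{ij}[F_{ij}\le t/D]$, where $[\cdot]$ is the indicator function. Normalizing their rows gives the transition matrix $T(t)$, with stationary distribution $\pi(t)$, on the set $V(t)$ of nodes that already have an edge. Node $i$ joins $V(t)$ at time $t_i$, and all matrices are zero outside of $V(t)$.

\subsection{What is learned}

The memory matrix $M(t)$ starts empty and has row sums $\hat K_i$. The mental model is $\hat T_{ij}=M_{ij}/\hat K_i$. A learner with no memories at node $i$ follows the text, so we set $\hat T_{ij}=T_{ij}$ in empty rows. A step from node $x_t$ has three parts.
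\begin{enumerate}
\item \emph{Reinforcement.} The next node $x_{t+1}$ is drawn from row $x_t$ of $\hat P=(1-\gamma)T+\gamma\hat T$.
\item \emph{Forgetting.} Each existing memory is erased independently with probability $\alpha$.
\item \emph{Shuffling.} An independent lag $\Delta_t$ takes the value $k\ge0$ with probability $q\eta^k$. One memory is filed in the cell $(y_t,x_{t+1})$, where $y_t=x_{\max(t-\Delta_t,0)}$.
\end{enumerate}
Here and below
\begin{equation}
\eta=e^{-\beta},\qquad q=1-\eta,\qquad g=\gamma q,\qquad f(P)=qP(I-\eta P)^{-1}.
\end{equation}
The map $f$ takes the transition matrix of a Markov chain to its shuffled version \cite{lynnerrors}.

\subsection{Large network limit}

The ten textbooks in Table I of Ref.~\cite{tooslow} have $m/n^2$ between $0.07$ and $0.21$, $\tau_{max}/n^2$ between $0.05$ and $0.13$, and correlation times below four steps. These numbers suggest a limit of dense, rapidly mixing networks studied for a time of order $n^2$. We fix $0\le\gamma<1$ and $0<\beta\le\infty$ and let $n\to\infty$ under four assumptions, with constants $C_0$ and $r$ independent of $n$.
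\begin{itemize}
\item[(A1)] No edge dominates a node: $T_{ij}(t)\le C_0/n$.
\item[(A2)] The network mixes: $(T(t)^r)_{ij}\ge1/(C_0n)$ for $i,j\in V(t)$.
\item[(A3)] Edges are under-sampled: $n^2/C_0\le N\le C_0n^2$. In addition, $\alpha N\le C_0$.
\item[(A4)] The network is constant during an opening of at least $N/C_0$ steps. Afterwards, any $k$ consecutive steps introduce at most $C_0nk/N+o(n)$ nodes.
\end{itemize}
The weights, the community structure, and the order of presentation are otherwise arbitrary. None of the three memory effects is assumed to be weak.

\section{Exposure with feedback}

\subsection{Global exposure}

Ordinary exposure accumulates along the stationary flow of the textbook. We let it accumulate along the flow that it generates itself. Starting from $E(0)=0$, define
\begin{equation}
K_i=\sum_jE_{ij},\qquad X_{ij}=E_{ij}/K_i,\qquad P=(1-\gamma)T+\gamma X,
\end{equation}
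with $X_{ij}=T_{ij}$ in empty rows. Let $\rho(t)$ be the stationary distribution of $P(t)$, and iterate
\begin{equation}
E_{ij}(t+1)=(1-\alpha)E_{ij}(t)+\rho_i(t)\,f(P(t))_{ij}.
\label{eq:E}
\end{equation}
This recursion is deterministic and has no free parameters.

\subsection{Local learning of edges}

The exposure $E_{ij}$ sets the mean number of memories of an edge, but how are they distributed? A memory is copied into its own cell when the learner follows it, with probability $\gamma$, and then files the step correctly, with probability $q$. We accordingly split the gain in Eqn.~\ref{eq:E} into a \emph{copying rate} $b_i$ per memory and a \emph{founding rate} $J_{ij}$:
\begin{equation}
b_i=g\rho_i/K_i,\qquad J_{ij}=\rho_if(P)_{ij}-b_iE_{ij},
\end{equation}
with $b_i=0$ in empty rows. Since $f(P)=qP+\eta f(P)P$, at all $t>t_i$ we have
\begin{equation}
J_{ij}=\rho_i\left(q(1-\gamma)T+\eta f(P)P\right)_{ij}.
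\label{eq:J}
\end{equation}
Each founder starts a family of copies that grows at rate $b_i$ and decays at rate $\alpha$, as in Kendall's birth-and-death process \cite{kendall}. For an observation time $t$ and $z\in[0,1]$, define
\begin{equation}
v_i(t-1)=1-z,\qquad
v_i(s-1)=\frac{(1-\alpha+b_i(s))\,v_i(s)}{1+b_i(s)v_i(s)},\qquad
\mathcal L_{ij}(z,t)=\sum_{s<t}J_{ij}(s)v_i(s).
\label{eq:v}
\end{equation}
Our main result is that these quantities give the law of the memories.

\begin{theorem}\label{thm}
Assume (A1)--(A4) and let $n\to\infty$.

(i) The maximum of $N^{-1}\big|\sum_{i\in W,\,j\in W'}(M_{ij}(t)-E_{ij}(t))\big|$ over times $t\le N$ and node sets $W,W'$ tends to zero in probability.

(ii) There is a deterministic set of $o(n^2)$ exceptional ordered pairs of nodes such that, for each fixed $k$,
\begin{equation}
\Big\langle\prod_{l=1}^k z_l^{M_{i_lj_l}(t)}\Big\rangle=\prod_{l=1}^k e^{-\mathcal L_{i_lj_l}(z_l,t)}+o(1)
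\label{eq:main}
\end{equation}
uniformly over distinct non-exceptional pairs $(i_l,j_l)$, times $t\le N$, and $z_l\in[0,1]$.
\end{theorem}

The proof occupies Appendices~\ref{app:tools}--\ref{app:local}. Differentiating at $z=1$ shows that the law in Eqn.~\ref{eq:main} has mean $E_{ij}$. At $\gamma=0$ we get $\mathcal L_{ij}=(1-z)E_{ij}$, the Poisson law of Refs.~\cite{exposure,tooslow}. At $\gamma>0$ the chance of knowing an edge is set by a second quantity, the \emph{discovery exposure} $\Lambda_{ij}=\mathcal L_{ij}(0,t)$:
\begin{equation}
\Pr(M_{ij}>0)=1-e^{-\Lambda_{ij}}+o(1).
\end{equation}

By the case $k=2$ and Chebyshev's inequality, the learning metrics of Ref.~\cite{tooslow} are self-averaging. The fraction of taught edges known to one learner, the fraction known to both of two independent learners, and the edge recall weighted by the final $T$ are, up to $o(1)$ in probability,
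\begin{equation}
Q_{aa}=\frac1m\sum_{A_{ij}>0}(1-e^{-\Lambda_{ij}}),\quad
Q_{ab}=\frac1m\sum_{A_{ij}>0}(1-e^{-\Lambda_{ij}})^2,\quad
R_\textsf{e}=\frac1n\sum_{ij}T_{ij}(1-e^{-\Lambda_{ij}}).
\end{equation}
Since $0\le v_i\le1$, we have $\sum_{ij}\Lambda_{ij}\le(1-g)t+O(1)$. Jensen's inequality then gives, for every order of presentation,
\begin{equation}
Q_{aa}\le1-e^{-(1-g)t/m}+o(1),
\label{eq:jensen}
\end{equation}
which tightens the bound $1-e^{-t/m}$ of Ref.~\cite{exposure} whenever $\gamma>0$.

\section{The $\beta\gamma$ effect}

\subsection{Loss of community structure}

We first consider static networks, for which the theory can be solved in closed form. A learner with both shuffling and reinforcement walks along misremembered edges and then misremembers those steps too. Where does this compounding of errors end? We show in Appendix~\ref{app:stab} that the mental model $X$ settles at
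\begin{equation}
X^*=\mu(T)+a\Pi,\qquad \Pi_{ij}=\pi_j,\qquad
a=\begin{cases}0,&\gamma\le q,\\ (\gamma-q)/(\gamma\eta),&\gamma>q.\end{cases}
\label{eq:fixed}
\end{equation}
Here $\mu(\lambda)=q\xi/(1-\eta\xi)$, and $\xi(\lambda)$ is the power series with $\xi(0)=0$ that solves
\begin{equation}
\eta\xi^2-\big(1-g+\eta(1-\gamma)\lambda\big)\xi+(1-\gamma)\lambda=0.
\label{eq:quad}
\end{equation}
The coefficients of $\mu$ are nonnegative and sum to $1-a$.

The threshold at $\gamma=q$ has a simple reading. A memory spans $1/q$ steps on average, and each of those steps follows an older memory with probability $\gamma$. Tracing a memory back to the text therefore generates a branching process with mean offspring $\gamma/q$. Above the threshold this process survives with probability $a$, and the destination of such a memory is unrelated to its origin.

Communities correspond to eigenvalues $\lambda$ of $T$ close to 1, which $X^*$ replaces with $\mu(\lambda)$. For $\gamma\le q$ we have $\mu(\lambda)\to1$ as $\lambda\to1$, so well separated topics stay separated in memory. For $\gamma>q$ every nontrivial eigenvalue of $X^*$ has modulus at most $1-a$, however modular the text. For example, $\beta=0.2$ and $\gamma=0.5$ give $a\approx0.78$. The threshold is sharp as $\lambda\to1$ and rounded at fixed $\lambda<1$.

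\subsection{Shuffling and slowdown}

Without forgetting, Eqn.~\ref{eq:v} at $z=0$ gives $v_i=1$, and hence $\Lambda_{ij}=(1-g)t\pi_iX^*_{ij}+o(1)$ on all but $o(n^2)$ pairs. For $\beta=\infty$ we have $X^*=T$ and $g=\gamma$, which proves the rule $D(1-\gamma)$ in this setting. At finite $\beta$ the slowdown factor rises from $1-\gamma$ to $1-g$, which quantifies the mitigation observed in Ref.~\cite{tooslow}.

Some of the additional founders land on spurious edges, so does shuffling ever help in absolute terms? On an Erd\H{o}s--R\'enyi network of fixed density $d$, the off-diagonal entries of all $T^k$ with $k\ge2$ are $(1+o(1))/n$ with high probability. Eqn.~\ref{eq:J} then gives
\begin{equation}
Q_{aa}=1-\exp\left(-\frac tm\big(q(1-\gamma)+\eta d\big)\right)+o(1).
\end{equation}
On these networks shuffling increases the number of real edges learned exactly when $\gamma>1-d$.

\section{The $\alpha\beta\gamma$ effect}

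\subsection{Effective dilation}

We now add forgetting. Let $\phi=1-e^{-\alpha t}$ and $t_\alpha=\phi/\alpha$, with $t_\alpha=t$ at $\alpha=0$. On a static network, up to $o(1)$ and for all but $o(n^2)$ pairs, $E_{ij}=t_\alpha\pi_iX^*_{ij}$ and
\begin{equation}
\mathcal L_{ij}(z,t)=(1-g)E_{ij}\int_0^1\frac{(1-z)\,du}{zu^g+(1-z)w(u)},\qquad
w(u)=1-\phi+\phi\,\frac{u^g-gu}{1-g}
\label{eq:static}
\end{equation}
(Appendix~\ref{app:closed}). Setting $z=0$ and $t=N$ gives $\Lambda_{ij}=D_{\alpha\beta\gamma}\tau_{max}\pi_iX^*_{ij}$, with a single effective dilation
\begin{equation}
D_{\alpha\beta\gamma}=D_\alpha\,(1-g)\int_0^1\frac{du}{w(u)},\qquad
D_\alpha=\frac{1-e^{-\alpha\tau_{max}D}}{\alpha\tau_{max}}.
\label{eq:dilation}
\end{equation}

The two data collapses of Ref.~\cite{tooslow}, $D_\alpha$ and $D(1-\gamma)$, are special cases of Eqn.~\ref{eq:dilation}, but the general case is not their product. Because $u^g\le gu+1-g$, the integral increases with $\phi$, from 1 at $\phi=0$ to $-\ln(1-g)/g$ as $\phi\to1$. At $g=0.9$ the latter value is about $2.6$. Forgetting removes the old, large families of copies, and so lowers the relative cost of reinforcement.

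\subsection{Symmetry breaking}

The matrix $\pi_iX^*_{ij}$ is symmetric, so on a static network $M_{ij}$ and $M_{ji}$ become independent and identically distributed. Eqn.~\ref{eq:static} thus determines the whole limiting law of their difference. Its variance is
\begin{equation}
\mathrm{Var}(M_{ij}-M_{ji})=
\begin{cases}
2E_{ij}\left(\dfrac{1-\phi}{1-2g}+\dfrac{\phi}{1-g}\right),&g<1/2,\\[2mm]
\infty,&g\ge1/2,
\end{cases}
\label{eq:var}
\end{equation}
in place of the null value $2E_{ij}$ of Ref.~\cite{tooslow}.

The excess comes from rare, large families. At $\phi=0$ a count is a sum of a Poisson number of families, with mean number $(1-g)E_{ij}$. A family has size $k$ with probability $\int_0^1u^g(1-u^g)^{k-1}du$, which decays as $k^{-1-1/g}$. This is the Yule--Simon law \cite{simon}, and the sum is a Luria--Delbr\"uck law of the kind known from mutant counts in growing populations \cite{luria,mandelbrot}.

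Shuffling controls this tail. If $\beta<\ln2$, then $g<1/2$ at every level of reinforcement. At $\beta=0.2$, the limiting standard deviation of the asymmetry exceeds the null value by less than $26\%$ for all $\gamma$. Without shuffling, it diverges at $\gamma=1/2$.

\section{Growth and reinforcement}

On a static network reinforcement leaves node visitation unchanged, $\rho=\pi$. On a growing network the memories describe an earlier state of the text, and they hold the walker back. Can a rescaled dilation still capture the slowdown?

Take $\alpha=0$ and $\beta=\infty$, and suppose that every edge added after the opening involves a new node. Consider the first $\delta N$ steps of growth, for small $\delta$. Let $i$ be a new node, $j$ a node of the opening, and $E^0_{ij}=E^0_{ji}=\sum_{s<t}\pi_i(s)T_{ij}(s)$ their exposure without reinforcement. We show in Appendix~\ref{app:closed} that, up to $o(1)$,
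\begin{equation}
\Lambda_{ji}=(1-\gamma)E^0_{ij}\,\big(1+O(\delta)\big),\qquad
\Lambda_{ij}=(1-\gamma)^2E^0_{ij}\,\big(1+O(\delta)\big).
\label{eq:growth}
\end{equation}
The learner needs one textbook step to reach the new concept and another to find a new way out of it. The constants in $O(\delta)$ do not depend on $D$, so the discrepancy persists when the exposures are of order one. Any rescaling of $D$ treats the two directions of an edge equally, and therefore none reproduces Eqn.~\ref{eq:growth}.

The total discovery exposure is nevertheless $(1-\gamma)t+O(1)$. The rule $D(1-\gamma)$ thus gives the right initial slope of $Q_{aa}$ in $D$, which is consistent with its success on aggregate overlap in Ref.~\cite{tooslow}. It errs in \emph{which} edges are learned.

\section{Discussion}

\subsection{Memory effects}

Ref.~\cite{tooslow} identified path dependence as the obstacle to a theory of reinforcement. Theorem~\ref{thm} shows where this dependence resides. The flow of memories between large groups of concepts is the same for all learners with the same parameters, while individual edges retain the accidents of early study. The Yule--Simon law and the critical value $1/2$ are familiar from a single reinforced sequence \cite{simon,elephant,peresqin}. Our contribution is the reduction of the interacting network process to independent families, the rates of those families under all three effects and growth, and the consequences in Eqns.~\ref{eq:jensen}--\ref{eq:growth}.

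\subsection{Educational implications}

Within the model, rehearsal is most costly for links that lead out of recently introduced concepts. An author who wants both directions of a connection to be learned should therefore give more support to the direction from new material to old. The model also predicts that learners with imprecise temporal memory tolerate less rehearsal before distinct topics begin to merge. Both predictions remain to be tested with human subjects.

\subsection{Methodological considerations}

Theorem~\ref{thm} is a limit theorem without an explicit rate of convergence, and we report no simulations. Real textbooks contain hubs as well as concepts that enter with only a few edges, for which $C_0$ is large. Eqns.~\ref{eq:E}--\ref{eq:v} can be evaluated on such networks, but we have not established their accuracy there. In our limit almost every node is visited many times, so the theorem concerns the under-sampling of edges and not of nodes. Eqn.~\ref{eq:var} is the variance of the limiting law, whose tail is cut off at finite $n$. The endpoints $\gamma=1$ and $\beta=0$ are excluded.

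\section{Conclusions}

We extended exposure theory to learners who follow their own imperfect memories, and proved the extension exact for large, dense, growing networks. One recursion gives the mean memory, and a second gives its distribution. Together they provide a common effective dilation for all three memory effects, the law of reciprocity breaking, a threshold for the loss of community structure, and a directional bias in the learning of new material.

\appendix

\section{Notation and tools}
\label{app:tools}

The proof has four stages. We average over the fast motion of the walker, in the spirit of stochastic approximation \cite{benaim,pemantle} (Appendix~\ref{app:avg}). We then show that memories do not concentrate on a few nodes or edges (Appendix~\ref{app:diffuse}) and that Eqn.~\ref{eq:E} is stable (Appendix~\ref{app:stab}). Last, we follow individual edges (Appendix~\ref{app:local}).

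Constants $C,c>0$ depend only on $C_0,r,\beta,\gamma$. An overline is an average over $0\le t<N$. For random quantities $o(\cdot)$ is meant in probability, which implies convergence in mean for bounded quantities. A node of $V(t)$ is \emph{young} if $t-t_i<\delta N$, and \emph{old} otherwise. By (A4), at most $C\delta n$ nodes are young at any $t\ge\delta N$, once $n$ is large. We always send $n\to\infty$ before $\delta\to0$.

\subsection{Models and norms}

A \emph{model} is a family $X'(t)$ of stochastic matrices on $V(t)$. It defines $P'=(1-\gamma)T+\gamma X'$, the stationary distribution $\rho'$ of $P'$, and the stochastic matrix
\begin{equation}
S'=q(I-\eta P')^{-1}=qI+\eta f(P'),\qquad f(P')=S'P'.
\label{eq:S}
\end{equation}
Hats mark the objects of the model $\hat T$, and undecorated symbols those of $X$. A model is \emph{diffuse} if its entries are at most $C_0/n$. The same bound then holds for $P'$, $f(P')$, and $\rho'$. By induction $X$ is diffuse.

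Write $|\nu|$ for the $\ell^1$ norm of a row vector. For any model, (A1) and (A2) give $|V(t)|\ge n/C_0$ and $(P'^r)_{ij}\ge c/n$ on $V(t)$. Hence $\rho'_i\ge c/n$, and by Doeblin's argument there is a fixed $\theta<1$ with
\begin{equation}
|\nu P'^k|\le C\theta^k|\nu|\quad\text{whenever }\textstyle\sum_i\nu_i=0.
\label{eq:mix}
\end{equation}
This includes the case $P'=T$.

We use the norm $\|Y\|_1=n^{-1}\sum_{ij}|Y_{ij}|$ and the smaller cut norm \cite{frieze}
\[
\|Y\|_\square=n^{-1}\max_{h\in[-1,1]^n}\sum_i|(Yh)_i|.
\]
Multiplication on the right by a stochastic matrix increases neither norm. If the entries of $U$ and $\nu$ are at most $L/n$ in modulus, applying the definition to each row or column gives
\begin{equation}
|\nu Y|,\ \|UY\|_1,\ \|YU\|_1\ \le\ L\|Y\|_\square .
\label{eq:cut}
\end{equation}
For two models with difference $Y=X''-X'$, stationarity and the resolvent identity give
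\begin{equation}
\rho''-\rho'=\gamma\sum_{k\ge0}\rho'YP''^k,\qquad
f(P'')-f(P')=\frac\gamma qS'YS''=\frac\gamma qS''YS'.
\label{eq:resolvent}
\end{equation}
If $X'$ is diffuse, Eqns.~\ref{eq:S}--\ref{eq:resolvent} imply
\begin{equation}
|\rho''-\rho'|+\|f(P'')-f(P')\|_\square\le C\|X''-X'\|_\square.
\label{eq:lip}
\end{equation}

\subsection{Averages over the past}

For a model $X'$ define
\[
\omega'_i(t)=(1-\alpha)^{-t}\rho'_i(t),\qquad
(\cH'\psi)_i(t)=\frac{\sum_{s\le t}\omega'_i(s)\psi_i(s)}{\sum_{s\le t}\omega'_i(s)},\qquad
\|\psi\|_{\rho'}^2=\frac1N\sum_{t,i}\omega'_i(t)\psi_i(t)^2 .
\]
The operator $\cH'$ acts on matrices row by row. By (A3), $1\le(1-\alpha)^{-t}\le C$. The weighted Hardy inequality \cite{copson} states that, for any positive weights, $\psi\ge0$, and $p>1$,
\begin{equation}
\sum_t\omega'_i(\cH'\psi)_i^p\le\Big(\frac p{p-1}\Big)^p\sum_t\omega'_i\psi_i^p.
\label{eq:hardy}
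\end{equation}
Since $\rho'S'=\rho'$, Jensen's inequality shows that $S'$ does not increase $\|\cdot\|_{\rho'}$. Thus $\cH'S'$ preserves order and constants, and has norm at most 2. Iterating $k$ times, we find that if $0\le\psi_l\le2$ and $\psi_{l+1}\le\gamma\cH'S'\psi_l+\zeta_l$ with $\zeta_l\ge0$, then
\begin{equation}
\|\psi_k\|_{\rho'}\le C\gamma^k+2^k\max_{l<k}\|\zeta_l\|_{\rho'}.
\label{eq:iterate}
\end{equation}

The \emph{residual} of a model is $Z'=X'-\cH'f(P')$. An \emph{approximate solution} is a diffuse model with $\overline{\|Z'\|_1}=o(1)$. The model $X$ is one. Indeed, Eqn.~\ref{eq:E} says that $X(t+1)=(\cH f(P))(t)$ on the rows of $V(t)$, and row $i$ of $X$ changes by at most $C/(t-t_i+1)$ in one step.

\section{Averaging the walk}
\label{app:avg}

Let $\cF_t$ be the history before step $t$, and let $\ell=\lceil\ln n\rceil$. For fixed $L\ge C_0$ put $\hat P^L_{ij}=\min(\hat P_{ij},L/n)$. We label a step $i\to j$ \emph{light} with probability $\hat P^L_{ij}/\hat P_{ij}$, and \emph{heavy} otherwise. Its memory inherits the label.

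\begin{lemma}\label{lem:freeze}
Given $\cF_t$, the law of $(\Delta_s,y_s,x_s,x_{s+1})$ at $s=t+\ell$ is
\[
(k,i,l,j)\mapsto q\eta^k\hat\rho_i(t)\,(\hat P(t)^k)_{il}\,\hat P_{lj}(t),
\]
up to total variation errors whose means sum over $t$ to $o(N)$. The same holds with the label included, the last factor being split into $\hat P^L$ and $\hat P-\hat P^L$.
\end{lemma}

\begin{proof}
Couple the walk, step by step, to a chain with the frozen matrix $\hat P(t)$. With or without labels, the coupling fails with probability at most the conditional mean of
\[
\sum_{s=t}^{t+\ell}|\hat P_{x_s\cdot}(s)-\hat P_{x_s\cdot}(t)|.
\]
We bound the sum of these means over $t$.

By (A1), each new directed edge changes a row of $T$ by at most $2C_0/n$. The total variation of all rows of $T$ is thus at most $Cn$, and contributes at most $C\ell^2n$. At most $2n^{3/2}$ steps start at a node with fewer than $\sqrt n$ earlier visits, and they contribute at most $C\ell n^{3/2}$.

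For the other steps, draw the lifetime of each memory when it is filed. Every visit to $i$ independently leaves a memory with zero lag and lifetime above $N$ with probability at least $q(1-\alpha)^N\ge c$. By Chernoff's bound, $\hat K_{x_s}(s)\ge c\sqrt n$ at all these steps, outside of an event of probability $ne^{-c\sqrt n}$. The change in row $x_s$ of $\hat T$ is at most $2/\hat K_{x_s}(s)$ times the number of memories filed or erased since $t$. That number has mean at most $\ell(1+\alpha N)$. These steps contribute at most $CN\ell^2/\sqrt n$.

All contributions are $o(N)$. For the frozen chain the stated law holds up to $\eta^{\ell/2}+C\theta^{\ell/2}$, as we see by discarding lags above $\ell/2$ and using Eqn.~\ref{eq:mix}.
\end{proof}

\begin{lemma}\label{lem:drift}
Let $\tilde M_{ij}(t)=\sum_{s\le t}(1-\alpha)^{t-s}\hat\rho_i(s)(\hat S\hat P)_{ij}(s)$. Then
\begin{equation}
\max_{h\in[-1,1]^n}\sum_i\max_t\big|\big((M(t)-\tilde M(t))h\big)_i\big|=o(N).
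\label{eq:drift}
\end{equation}
The same holds for the heavy memories, with $\hat S(\hat P-\hat P^L)$ in place of $\hat S\hat P$.
\end{lemma}

\begin{proof}
Up to bounded deterministic factors, the increment of $(1-\alpha)^{-t}M(t)$ at step $s$ is the indicator of the filed cell plus a centered erasure term. Subtract from the indicator its mean given $\cF_{s-\ell}$. By Lemma~\ref{lem:freeze} these means add up to $\tilde M$, with error $o(N)$ in Eqn.~\ref{eq:drift}; the shift of time by $\ell$ costs $O(n\ell)$.

The remainder consists of $\ell+1$ martingales, one for each residue of $s$ modulo $\ell+1$, and the erasure martingale. By convexity we may take $h\in\{\pm1\}^n$. Fix $h$, as well as a sign and a final time for every row. There are $e^{O(n\ln n)}$ such choices.

Each increment $W$ of the resulting scalar martingales has conditional exponential moment $\av{e^{uW}}\le e^{Cu^2}$ for $|u|\le1$. For filings this holds because $W$ is bounded. For erasures, $W$ is a sum of at most $N$ independent, centered, bounded terms of variance at most $C\alpha$. Each martingale therefore exceeds $n^{7/4}$ with probability at most $e^{-cn^{3/2}}$. A union bound leaves a remainder of at most $(\ell+2)n^{7/4}=o(N)$. The proof for heavy memories is identical.
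\end{proof}

Let $\tilde K_i\ge c(t-t_i+1)/n$ be the row sums of $\tilde M$. The residual of $\hat T$ satisfies
\[
\tilde K_i\hat Z_{ij}=(\tilde K_i-\hat K_i)\hat T_{ij}+M_{ij}-\tilde M_{ij}.
\]
By Lemma~\ref{lem:drift}, there are numbers $e_i(h)$, independent of $t$, such that
\begin{equation}
|(\hat Zh)_i|\le\min(2,e_i/\tilde K_i),\qquad \max_h\sum_ie_i=o(N),\qquad \max_h\|\hat Zh\|_{\hat\rho}=o(1).
\label{eq:residual}
\end{equation}
The third statement follows from the first two, because the contribution of row $i$ to $N\|\hat Zh\|^2_{\hat\rho}$ is at most $C\int_0^\infty\min(2,e_i/u)^2du=4Ce_i$.

\section{Spreading of memories}
\label{app:diffuse}

\begin{lemma}\label{lem:diffuse}
There is a random approximate solution $X'$ with $\overline{\|\hat T-X'\|_\square}=o(1)$.
\end{lemma}

\begin{proof}
Set $X'=(1-\gamma)\sum_{k\ge0}\gamma^k(\hat\cH\hat S)^{k+1}T$. Its rows are convex combinations of rows of $T(s)$ with $s\le t$, so it is diffuse. It satisfies $X'=\hat\cH\hat SP'$, and thus $Y=\hat T-X'$ obeys
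\[
Y=\gamma\hat\cH\hat SY+\hat Z.
\]
Apply Eqn.~\ref{eq:iterate} with every $\psi_l$ equal to the entrywise modulus of $Yh$. Using Eqn.~\ref{eq:residual} and letting $k\to\infty$ after $n\to\infty$, we get $\max_h\|Yh\|_{\hat\rho}=o(1)$.

Old rows have $\tilde K_i\ge c\delta N/n$. One more use of the equation for $Y$ gives
\[
\frac1n\sum_{i\text{ old}}|(Y(t)h)_i|\le\frac C\delta\Big(\|Yh\|_{\hat\rho}+\frac1N\sum_ie_i\Big)=o(1),
\]
uniformly in $h$ and $t$. Young rows contribute $O(\delta)$ to the time average, so $\overline{\|Y\|_\square}=o(1)$.

Eqns.~\ref{eq:S}, \ref{eq:cut}, and \ref{eq:lip} now give $\overline{|\hat\rho-\rho'|}=o(1)$ and $\overline{\|(\hat S-S')P'\|_1}=o(1)$. In the old rows of $X'=\hat\cH\hat SP'$, replace $\hat\cH$ by $\cH'$ and then $\hat S$ by $S'$. The costs in $\|\cdot\|_1$ are at most $C/\delta$ times these two averages. Hence $\overline{\|Z'\|_1}=o(1)$.
\end{proof}

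The cut norm does not detect concentration on a sparse set of edges, so we exclude it separately. Let $\sigma^L_i=\sum_j(\hat T_{ij}-L/n)_+$. By convexity and (A1), a step from $i$ is heavy with probability at most $\gamma\sigma_i^L$.

\begin{lemma}\label{lem:light}
The quantity $\epsilon_L=\limsup_n\av{\|\sigma^L\|_{\hat\rho}}$ tends to zero as $L\to\infty$.
\end{lemma}

\begin{proof}
For $L'>L$, $\sigma_i^{L'}$ is at most the heavy fraction of row $i$ plus
\[
\psi_i=\sum_j\big(M^{\rm light}_{ij}/\hat K_i-L'/n\big)_+\le1.
\]
All three quantities are zero in empty rows. The argument for Eqn.~\ref{eq:residual}, applied to heavy memories, bounds the heavy fraction by $\gamma\hat\cH\hat S\sigma^L$ plus a term of norm $o(1)$.

To bound $\psi$, discard the at most $C\delta n$ rows that receive more than $n/\delta$ memories in total. Also discard the pairs $(i,t)$ with $i\in V(t)$ and $\hat K_i(t)<\delta n$, of which there are at most $(C\delta+o(1))nN$ by Lemma~\ref{lem:drift}.

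Let $G_{ij}$ count the light memories with destination $j$ among the first $n/\delta$ filed in row $i$. The row is determined before the destination is drawn, and each such memory has conditional probability at most $L/n$ of being counted. So $G_{ij}$ is dominated by a binomial variable, and $\av{G_{ij}^2}\le CL^2/\delta^2$. On the remaining pairs, the inequality $(u-u_0)_+\le u^2/u_0$ gives $\psi_i\le\sum_jG_{ij}^2/(L'\delta^2n)$. Since $\hat\rho_i\le C_0/n+|\hat\rho_i-\rho'_i|$, with $\rho'$ from Lemma~\ref{lem:diffuse},
\[
\av{\|\psi\|_{\hat\rho}^2}\le C\delta+\frac{CL^2}{L'\delta^4}+o(1).
\]
For any $L$, this is as small as we wish for suitable $\delta$ and $L'$. Choose $k$ successive levels in this way and apply Eqn.~\ref{eq:iterate}. Since $\epsilon_L$ is nonincreasing, its limit is at most $C\gamma^k$ for every $k$.
\end{proof}

\section{Stability of exposure}
\label{app:stab}

\subsection{Static fixed point}

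Iterate $\mu\mapsto f((1-\gamma)\lambda+\gamma\mu)$ from $\mu=0$. The iterates are power series in $\lambda$ with no constant term, whose coefficients are nonnegative, never decrease, and sum to at most 1. Their limit satisfies $\mu=f(\xi)$ with $\xi=(1-\gamma)\lambda+\gamma\mu$, which gives Eqn.~\ref{eq:quad}.

At $\lambda=1$ the roots are $1$ and $(1-\gamma)/\eta$, the latter being absent if $\eta=0$. Monotone iteration selects the smaller one, which gives $1-\mu(1)=a$. The matrix $X^*$ of Eqn.~\ref{eq:fixed} is therefore stochastic and diffuse. On row vectors of zero sum, $X^*$ and $P^*=(1-\gamma)T+\gamma X^*$ act as $\mu(T)$ and $\xi(T)$, and both fix $\pi$. Hence $f(P^*)=X^*$.

\subsection{Uniqueness of approximate solutions}

\begin{lemma}\label{lem:stab}
Every approximate solution $X'$ satisfies $\overline{\|X'-X\|_1}=o(1)$. The average of $\|X'-X^*\|_1$ over the opening is also $o(1)$.
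\end{lemma}

\begin{proof}
\emph{The opening.} Let $Y=X'-X^*$ and $B=\gamma(I-\eta P^*)^{-1}$. Eqn.~\ref{eq:resolvent} gives $Y=(\cH'S'Y)B+Z'$, and so
\[
Y=\big((\cH'S')^kY\big)B^k+\sum_{l<k}\big((\cH'S')^lZ'\big)B^l.
\]
The rows of $Y$ sum to zero. On such rows $B$ acts as $\chi(T)$, where $\chi=\gamma/(1-\eta\xi)$ has nonnegative coefficients. By Eqn.~\ref{eq:mix}, each row of the first term has $\ell^1$ norm at most $C\chi(\theta)^k$.

We have $\chi(1)=\gamma/\max(q,\gamma)\le1$. If $\gamma\eta>0$, then $\chi$ is strictly increasing, and otherwise $\chi=\gamma$. In both cases $\chi(\theta)<1$. At fixed $k$, the row norms of the second term are $o(1)$ in $\|\cdot\|_{\rho'}$, since $\cH'S'$ and $B$ are bounded. Letting $k\to\infty$ proves the claim about the opening, which applies to $X$ as well.

\emph{Later times.} Put $\ep_{ij}=n|X'_{ij}-X_{ij}|$ and $\zeta_{ij}=n|Z'_{ij}-Z_{ij}|$. Both are bounded by $C$. A bullet in place of an index denotes $n^{-1}$ times the sum over that index. We write
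\[
X'-X=\cH\big(f(P')-f(P)\big)+(\cH'-\cH)f(P')+Z'-Z.
\]
From $\rho'-\rho=(\rho'-\rho)P'+\gamma\rho(X'-X)$ and Eqn.~\ref{eq:lip}, we get $n|\rho'_i-\rho_i|\le C(\ep_{\bullet i}+\ep_{\bullet\bullet})$. The normalized weights of $\cH'$ and $\cH$ in row $i$ thus differ in $\ell^1$ by at most $C\cH_i(\ep_{\bullet i}+\ep_{\bullet\bullet})$, where $\cH_i$ is the average used in that row. Inserting Eqn.~\ref{eq:S} into Eqn.~\ref{eq:resolvent}, and noting that $g+\gamma\eta=\gamma$, we obtain
\begin{align}
\ep_{i\bullet}&\le\cH_i\big(\gamma\ep_{i\bullet}+C(\ep_{\bullet i}+\ep_{\bullet\bullet})\big)+\zeta_{i\bullet},\label{eq:row}\\
\ep_{ij}&\le\cH_i\psi_{ij}+\zeta_{ij},\qquad
\psi_{ij}=g\ep_{ij}+C(\ep_{i\bullet}+\ep_{\bullet i}+\ep_{\bullet j}+\ep_{\bullet\bullet}).\label{eq:entry}
\end{align}

Fix $p>1$ with $\gamma p/(p-1)<1$. For $\kappa>0$ introduce the exponentially weighted norm
\[
\|\psi\|_{(p)}^p=\frac1{nN}\sum_{t,i,j}e^{-p\kappa t/N}\omega_i(t)|\psi_{ij}(t)|^p,
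\]
where $j$ runs over all nodes. The exponential decreases in $t$, so by Eqn.~\ref{eq:hardy} the operator $\cH$ has norm at most $p/(p-1)$. Also $\|\zeta\|_{(p)}=o(1)$.

Let $\mathcal C$ be the norm of $\ep_{\bullet j}$. Since $c/n\le\omega_i\le C/n$ on $V(t)$, the norms of $\ep_{\bullet i}$ and $\ep_{\bullet\bullet}$ are at most $C\mathcal C$, and $\|\psi\|_{(p)}\le C\|\ep\|_{(p)}$. By the choice of $p$, we can absorb the $\gamma$ term of Eqn.~\ref{eq:row} into the left side, and then the $g$ term of Eqn.~\ref{eq:entry}. This gives
\begin{equation}
\|\ep\|_{(p)}\le C\mathcal C+o(1),
\label{eq:absorb}
\end{equation}
with $C$ independent of $\kappa$.

To bound $\mathcal C$, average Eqn.~\ref{eq:entry} over $i$. Times $t<\delta N$ lie in the opening for small $\delta$, and contribute $o(1)$. In old rows $\cH_i\psi\le C(\delta N)^{-1}\sum_{s\le t}\psi(s)$. By Young's convolution inequality these rows contribute at most $C\|\psi\|_{(p)}/(\delta\kappa)$. There are at most $C\delta n$ young rows, so by H\"older's inequality and Eqn.~\ref{eq:hardy} they contribute at most $C\delta^{1-1/p}\|\psi\|_{(p)}$. Therefore
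\[
\mathcal C\le C\big(\delta^{1-1/p}+(\delta\kappa)^{-1}\big)\|\ep\|_{(p)}+o(1).
\]
Choose $\delta$ small and then $\kappa$ large, both independent of $n$. Eqn.~\ref{eq:absorb} becomes $\|\ep\|_{(p)}\le\frac12\|\ep\|_{(p)}+o(1)$, which proves the lemma.
\end{proof}

Lemma~\ref{lem:stab} is deterministic, so it applies to the random model of Lemma~\ref{lem:diffuse}. With Eqn.~\ref{eq:lip} we conclude that
\begin{equation}
\overline{\|\hat T-X\|_\square}+\overline{|\hat\rho-\rho|}+\overline{\|f(\hat P)-f(P)\|_\square}=o(1).
\label{eq:close}
\end{equation}
Eqn.~\ref{eq:drift} therefore holds with $E$ in place of $\tilde M$. Taking $h$ to be the indicator of $W'$ proves Theorem~\ref{thm}(i).

\section{Statistics of individual edges}
\label{app:local}

\subsection{Convergence of rates}

Given $\cF_t$ and $\Delta_t$, step $t$ files a memory in the cell $(i,j)$ with probability
\[
[y_t=i]\hat P_{x_tj}=\hat J_{ij}+\hat b_iM_{ij},\qquad
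\hat b_i=\gamma[\Delta_t=0][x_t=i]/\hat K_i,
\]
where $\hat b_i=0$ in empty rows. This equation defines $\hat J_{ij}\ge0$. By the proof of Lemma~\ref{lem:freeze}, only $o(N)$ steps start from an empty row. At all other steps
\begin{equation}
\hat J_{ij}=[y_t=i]\big([\Delta_t=0](1-\gamma)T_{ij}+[\Delta_t>0]\hat P_{x_tj}\big).
\label{eq:Jhat}
\end{equation}
We claim that
\begin{equation}
\sum_{ij}\Big\langle\max_t\Big|\sum_{s<t}(\hat J_{ij}-J_{ij})\Big|\Big\rangle=o(N).
\label{eq:Jconv}
\end{equation}

Replace $\hat P$ by $\hat P^L$ in Eqn.~\ref{eq:Jhat}. The cost is at most the mean number of heavy steps, which is at most $(C\epsilon_L+o(1))N$ by Lemma~\ref{lem:freeze}. Now $\sum_{ij}\hat J_{ij}^2\le L/n$ at every step. Subtract the mean given $\cF_{s-\ell}$ and split the result into $\ell+1$ martingales as before. By the Doob and Cauchy--Schwarz inequalities, they contribute at most $Cn\sqrt{\ell NL/n}=o(N)$ to Eqn.~\ref{eq:Jconv}.

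By Lemma~\ref{lem:freeze} the subtracted mean is, up to a total error $o(N)$,
\[
\hat\rho_i\big(q(1-\gamma)T+\eta f(\hat P)\hat P^L\big)_{ij},
\]
evaluated at time $s-\ell$. We turn this into Eqn.~\ref{eq:J} by four replacements, in order: $\hat\rho\to\rho$, $f(\hat P)\to f(P)$, $\hat P^L\to\hat P$, and $\hat P\to P$. By Eqn.~\ref{eq:cut} and $\rho f(P)=\rho$, their costs summed over $i,j$ are at most
\[
|\hat\rho-\rho|,\qquad CL\|f(\hat P)-f(P)\|_\square,\qquad \sum_i\rho_i\sigma_i^L,\qquad C\|\hat T-X\|_\square.
\]
By Eqn.~\ref{eq:close}, the mean total over time is at most $(C\epsilon_L+o(1))N$. The time shift and the steps $s=t_i$ are negligible because $J_{ij}\le C/n^2$. Letting $L\to\infty$ and using Lemma~\ref{lem:light} proves Eqn.~\ref{eq:Jconv}.

The same martingale argument, with no truncation, gives the first of the following estimates. The second is Eqn.~\ref{eq:drift} with $E$ in place of $\tilde M$ and all $h_j=1$:
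\[
\sum_i\Big\langle\max_t\Big|\sum_{s<t}\big([\Delta_s=0][x_s=i]-q\rho_i\big)\Big|\Big\rangle=o(N),\qquad
\sum_i\big\langle\max_t|\hat K_i-K_i|\big\rangle=o(N).
\]
Since $N\le C_0n^2$, Markov's inequality lets us remove a deterministic set of $o(n^2)$ pairs such that, uniformly over the others, the term of $(i,j)$ in Eqn.~\ref{eq:Jconv} is $o(1)$ and the terms of $i$ in these two sums are $o(n)$. This is the exceptional set.

Fix a non-exceptional pair. The first memory in its cell arrives at rate $\hat J_{ij}$, so it arrives while $i$ is young with probability at most $C\delta+o(1)$. Once $i$ is old, $K_i\ge c\delta n$, and $n/K_i$ has total variation at most $C/\delta^2$. Replacing $\hat K_i$ by $K_i$ and summing by parts gives
\begin{equation}
\max_t\Big|\sum_{t_i+\delta N\le s<t}(\hat b_i-b_i)\Big|=o(1).
\label{eq:bconv}
\end{equation}
Uniform convergence of the partial sums also shows that the largest single values of $\hat J_{ij}$, and of $\hat b_i$ at old times, are $o(1)$.

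Suppose that no memory arrives while $i$ is young, and let $\mathcal N$ count later arrivals in the cell. Then $(1+\mathcal N)\exp(-\sum(\hat J_{ij}+\hat b_i))$, with the sum taken over the preceding old times, is a nonnegative supermartingale. The total number of arrivals is therefore bounded in probability, and so is the total variation of $M_{ij}$.

\subsection{Generating function}

Label the $k$ chosen pairs by $l$, and let $v_l$ solve Eqn.~\ref{eq:v} with $z=z_l$. The recursion gives $0\le v_l\le1$ and $v_l(s-1)\ge v_l(s)-\alpha$, so $v_l$ has total variation at most $1+2\alpha N\le C$. It also gives
\[
1-(1-\alpha)v_l(s)=\big(1-v_l(s-1)\big)\big(1+b_l(s)v_l(s)\big).
\]
Put $\Psi_s=\prod_l(1-v_l(s-1))^{M_l(s)}$, so that $\Psi_0=1$ and $\Psi_t=\prod_lz_l^{M_l(t)}$. Erasures are independent, and only one cell gains a memory at each step. Hence, exactly,
\[
\av{\Psi_{s+1}\,|\,\cF_s,\Delta_s}=\Gamma_s\Psi_s,\qquad
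\Gamma_s=\Big(1-\sum_l(\hat J_l+\hat b_lM_l)v_l\Big)\prod_l(1+b_lv_l)^{M_l}.
\]

To first order, $\ln\Gamma_s=\sum_l\big(-\hat J_l+(b_l-\hat b_l)M_l\big)v_l$. On the event that no chosen cell gains a memory while its row is young, the quadratic remainders sum to $o(1)$. On the same event $v_l$ and $M_lv_l$ have total variation bounded in probability. Summing by parts with Eqns.~\ref{eq:Jconv} and \ref{eq:bconv}, and letting $\delta\to0$, we find
\[
\max_{t'\le t}\Big|\sum_{s<t'}\Big(\ln\Gamma_s+\sum_lJ_lv_l\Big)\Big|=o(1).
\]

The deterministic sums here are at most $Ck$. Stop the martingale $\Psi_{t'}/\prod_{s<t'}\Gamma_s$ just before the product first falls below $\frac12e^{-Ck}$, which is allowed because $\Gamma_s$ is determined by $\cF_s$ and $\Delta_s$. The stopped martingale is bounded and has mean 1. Stopping occurs with probability $o(1)$, so its final value is $\Psi_t\exp(\sum_l\mathcal L_l)+o(1)$. Taking means gives Eqn.~\ref{eq:main}. The argument applies along any sequence of pairs, times, and $z_l$, so the convergence is uniform. This completes the proof of Theorem~\ref{thm}. \hfill$\square$

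\section{Closed forms}
\label{app:closed}

\subsection{Static networks}

By induction, $X(t)$ is a mixture of positive powers of $T$. Hence $\rho=\pi$ and $K_i(t)=\pi_i\sum_{s<t}(1-\alpha)^s$. The whole walk is an opening, so Lemma~\ref{lem:stab} and Eqn.~\ref{eq:resolvent} give $\overline{\|X-X^*\|_1}+\overline{\|f(P)-X^*\|_1}=o(1)$. For all but $o(n^2)$ pairs it follows that
\[
E_{ij}=t_\alpha\pi_iX^*_{ij}+o(1),\qquad \sum_s|J_{ij}(s)-(1-g)\pi_iX^*_{ij}|=o(1).
\]

Times $s<\delta N$ contribute $O(\delta)$ to $\mathcal L_{ij}$. At later times, for $z<1$, Eqn.~\ref{eq:v} is a linear recursion for $1/v$ with increments of relative order $1/N$. It converges to
\[
\frac d{ds}\frac1v=\frac{b-\alpha}v-b,\qquad b=\frac{g\alpha}{1-e^{-\alpha s}}.
\]
Substitute $u=(e^{\alpha s}-1)/(e^{\alpha t}-1)$, or $u=s/t$ if $\alpha=0$. Then $b\,ds=g\,du/u$, $e^{-\alpha(t-s)}=1-\phi+\phi u$, and $e^{-\alpha(t-s)}ds=t_\alpha du$. The function $\psi=e^{-\alpha(t-s)}/v$ solves
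\[
u\psi'=g(\psi-1+\phi-\phi u),\qquad \psi(1)=1/(1-z).
\]
The solution is $\psi=w(u)+zu^g/(1-z)$. Since $v\,ds=t_\alpha du/\psi$, Eqn.~\ref{eq:static} follows.

Expanding Eqn.~\ref{eq:static} in $1-z$ gives the variance of one count:
\[
E_{ij}+2(1-g)E_{ij}\int_0^1\frac{w-u^g}{u^{2g}}\,du,\qquad
w-u^g=(1-\phi)(1-u^g)+\frac{\phi g}{1-g}(u^g-u).
\]
For $g<1/2$ the integral equals
\[
\frac{(1-\phi)g}{(1-g)(1-2g)}+\frac{\phi g}{2(1-g)^2}.
\]
For $g\ge1/2$ it diverges, because $\phi<1$. Doubling the variance gives Eqn.~\ref{eq:var}.

\subsection{Onset of growth}

For $\alpha=0$ and $\beta=\infty$ we have $\Lambda_{ij}=(1-\gamma)\sum_{s<t}\rho_iT_{ij}+o(1)$, and $X=T(0)$ throughout the opening. The next $\delta N$ steps add at most $C\delta n$ nodes, which carry weight $O(\delta)$ in $\rho$, in $\pi$, and in each row of $T$. For an opening node $l$, they increase $K_l$ by a fraction $O(\delta)$. Thus $X_{lj}=T_{lj}(0)+O(\delta/n)$ for every $j$, while $T_{lj}=T_{lj}(0)+O(\delta/n)$ for opening nodes $j$.

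It follows that $|\pi(X-T)|=O(\delta)$, and Eqns.~\ref{eq:mix} and \ref{eq:resolvent} give $|\rho-\pi|=O(\delta)$. Since $P$ has entries at most $C_0/n$,
\[
\rho_j=(\rho P)_j=(1-\gamma)\pi_j+\gamma(\pi X)_j+O(\delta/n).
\]
Up to $O(\delta/n)$, the term $(\pi X)_j$ equals $\pi_j$ for an opening node and zero for a new node. As $\pi_j\ge c/n$, the ratio $\rho_j/\pi_j$ is $1+O(\delta)$ in the first case and $1-\gamma+O(\delta)$ in the second. None of these estimates uses the ratio $N/n^2$. Inserting them into $\Lambda$ gives Eqn.~\ref{eq:growth}.

\end{document}
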